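# Padé Approximants and Holography without Conformal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Migdal's limit of the Padé approximants to an arbitrary two-point function with a positive spectral measure. The limit is the holographic correlator of the 5D background dual to the input, cut off by a hard wall. The conformal distance to the wall is an explicit function of the degrees and the matching points, and does not depend on the input. This extends the known correspondence from conformal inputs to running couplings, thresholds and resonances, and to multipoint approximants. We also show that Padé approximation of a perturbative continuum cannot generate a soft wall.

## 1 Introduction

In holographic models of a large-$N_c$ gauge theory, a two-point function $\Pi(p^2)$ is obtained by solving a wave equation on a warped 5D space [1]. An infrared brane, or hard wall, at a conformal distance $L$ from the boundary makes the spectrum discrete.

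Migdal obtained a discrete spectrum without any extra dimension [2]. He replaced the short-distance correlator by its Padé approximant of order $N$ at $p^2=-\mu^2$, and sent $N$ and $\mu$ to infinity at fixed ratio. Following a remark of Shifman and Voloshin, Erlich, Kribs and Low [3] showed that for the parton logarithm this reproduces a slice of $\mathrm{AdS}_5$ with $L=2N/\mu$. Falkowski and Pérez-Victoria [4] extended the agreement to general conformal inputs. They explained it by showing that the recurrence relation of the approximants turns into a Bessel equation. They left non-conformal inputs open, and suggested that these might produce a softer cutoff, perhaps an infinite extra dimension.

Later work has come close to this problem from several sides. Catà [5] contrasted Migdal's spectrum with that of the soft-wall model [6]. Migdal [7] treated the running coupling order by order around the Bessel solution. Eichinger, Lukić and Woracek [8] classified the regularly varying scaling limits of orthogonal polynomials for a fixed measure, and at a spectral edge these are again of Bessel type. Their setting corresponds to an input that is a fixed function of $p^2/\mu^2$, as in [4], so that all its scales go to infinity with $\mu$. If a scale such as $\Lambda_{\rm QCD}$ is to survive, the input must be fixed in physical units, and the orthogonality measure then varies with $N$. Recent results on varying measures concern Szegő-type weights [9] and microscopic multiplicative deformations of known ensembles [10]. On the geometric side, multipoint approximants have been applied to the inverse Sturm–Liouville problem [11], and bulk metrics have been reconstructed from real-time correlators [12].

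To our knowledge, the following questions have remained open:

1. Does Migdal's limit exist, beyond perturbation theory, for an input with its own scales?
2. Is the result still a 5D correlator? If so, in which background, and where is the cutoff?
3. What happens if the input is matched at many different Euclidean momenta?
4. Can some other choice of degrees and matching points generate a soft wall?

We answer them here for positive spectral measures. By the inverse spectral theory of Krein and Kotani, such a measure defines a unique background, which need not be smooth. We prove that Migdal's limit keeps this background exactly up to a conformal distance $L$, and puts a hard wall there. For the $[N+J/N]$ approximant at one point, and for fixed $J$ and arbitrary points $p^2=-\mu_j^2$, respectively,

$$
L=\lim\frac{2\sqrt{N(N+J+1)}}{\mu},\qquad L=\lim\sum_j\frac1{\mu_j}. \tag{1.1}
$$

Both are special cases of eq. (3.5) below. The limit exists for all but countably many $L$, and for every $L$ if the input has a QCD-like continuum. For such inputs the answer to the last question is negative.

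The recurrence coefficients of a general input are not known, so the method of [4] is not available. We compare two minimum problems instead. The Padé error is a minimum over weighted polynomials, while the effect of a wall is a minimum over entire functions of a given exponential type. The tools are classical: equilibrium measures [13], multipliers of Beurling–Malliavin type [14], and the ordering argument of de Branges [15]. The new step is a two-sided comparison of these problems that requires no regularity of the spectral measure.

Section 2 presents two solvable examples. Sections 3 and 4 set up the Padé and the 5D problems, and Section 5 compares them. The correspondence and its consequences are derived in Section 6, and we conclude in Section 7. Three auxiliary results are proved in the appendix.

## 2 Two examples

We write $t=p^2$ and denote the spectral measure by $d\rho(s)$. The approximant $\Pi_N=R_N/S_N$, of degrees $[N+J/N]$, matches $\Pi$ at $n=2N+J+1$ nodes $t=-\mu_j^2<0$, counted with multiplicity. As recalled in Section 3, $S_N$ is the $N$th orthogonal polynomial for the measure $d\rho/\omega$, where

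$$
\omega(t)=\prod_{j=1}^n\left(1+t/\mu_j^2\right). \tag{2.1}
$$

Take first a conformal input, $d\rho=s^\alpha ds$, with all $\mu_j=\mu$. The denominators are the Jacobi polynomials of [2, 4]. With $L$ as in (1.1),

$$
S_N={}_2F_1\!\left(-N,\alpha-N-J;\alpha+1;-t/\mu^2\right)\;\to\;\Gamma(\alpha+1)\,(2/pL)^{\alpha}J_\alpha(pL). \tag{2.2}
$$

Up to normalization, this is the normalizable AdS solution evaluated at $z=L$.

Now take an input with a scale, the Regge tower $\rho=\sum_{l\ge0}\delta_{l+1}$ in units of its spacing. Choose $J=0$ and $\mu_j^2=\mu^2+j-1$, and put $b=\mu^2+1$. The weight at $s=l+1$ is proportional to $1/(l+b)_n$, and the denominator is a polynomial of Hahn type,

$$
S_N(t)=\sum_{j=0}^N\frac{(-N)_j^2\,(1-t)_j}{j!^2\,(b)_j}. \tag{2.3}
$$

To check this, integrate it against $(l+b)_i$ with $i<N$. Gauss's formula for ${}_2F_1$ at unit argument performs the sum over $l$, and leaves a multiple of

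$$
\sum_{j=0}^N(-1)^j\binom Nj\frac{(b+i)_j}{(b)_j}\frac{(-N)_j}{(i+1-2N)_j}.
$$

This is the $N$th finite difference of a polynomial of degree $N-1$ in $j$, so it vanishes. When $2N/\mu\to L$, the termwise limit of (2.3) gives

$$
S_N(t)/S_N(0)\;\to\; e^{-L^2/4}\,{}_1F_1\!\left(1-t;1;L^2/4\right). \tag{2.4}
$$

This limit also has a 5D meaning. The Regge tower is the spectrum of a soft-wall gauge field [6], which obeys $\partial_z(w\,\partial_z\Phi)+tw\Phi=0$ with $w\propto e^{-z^2/4}/z$. The function (2.4) is the flux $w\,\partial_z\Phi$ of the normalizable solution at $z=L$. So the approximants have reconstructed the dilaton profile and added a Neumann brane, at the same position as in the conformal case. We shall see that this is general.

## 3 Padé approximants and their length

### 3.1 The error as a minimum

Throughout, $\rho$ is a positive measure on $[0,\infty)$ with infinite support, and $\int(1+s)^{-q-1}d\rho<\infty$ for some integer $q\ge0$. The input is

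$$
\Pi(t)=(1+t)^q\int\frac{d\rho(s)}{(1+s)^q(s-t)}+\text{a real polynomial of degree}<q. \tag{3.1}
$$

It stays fixed as $N\to\infty$. The nodes and the integer $J\ge q-1$ may depend on $N$ in any way.

We recall the standard construction of the approximant [16]. The measure $d\rho/\omega$ has finite moments up to order $2N-1$. Hence there is a polynomial $S_N$ of degree $N$ orthogonal to all polynomials of lower degree, and its zeros are simple and positive. The function

$$
R_N(t)=S_N(t)\Pi(t)-\omega(t)\int\frac{S_N(s)\,d\rho(s)}{\omega(s)(s-t)}
$$

is a polynomial, because the poles of the two integrands at $s=t$ cancel. By orthogonality,

$$
\Pi(t)-\frac{R_N(t)}{S_N(t)}=\frac{\omega(t)}{S_N(t)^2}\int\frac{S_N(s)^2\,d\rho(s)}{\omega(s)(s-t)}. \tag{3.2}
$$

This shows that $R_N=o(|t|^{N+J+1})$ as $t\to-\infty$, so that $\deg R_N\le N+J$. It also shows that the error vanishes at the nodes. Thus $R_N/S_N=\Pi_N$.

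Fix a Euclidean point $t_0<0$, normalize $S_N(t_0)=1$, and define

$$
\langle f,g\rangle=\int\frac{f\bar g\,d\rho}{s-t_0},\qquad \|f\|^2=\langle f,f\rangle,\qquad D_N=\|S_N/\sqrt\omega\|^2. \tag{3.3}
$$

Then $\Pi(t_0)-\Pi_N(t_0)=\omega(t_0)D_N$. If $\deg P\le N$, the polynomial $P-P(t_0)S_N$ is divisible by $s-t_0$. Therefore

$$
\langle P/\sqrt\omega,\,S_N/\sqrt\omega\rangle=D_N\,P(t_0),\qquad D_N=\min_{\deg P\le N,\;P(t_0)=1}\|P/\sqrt\omega\|^2. \tag{3.4}
$$

### 3.2 The length of an approximant

We attach to each approximant a momentum $K\in(0,\infty]$ and a length $L_N$:

$$
\sum_j\Big(1-\frac{\mu_j}{\sqrt{\mu_j^2+K^2}}\Big)=2N,\qquad L_N=\ell(K),\qquad \ell(r)\equiv\sum_j\frac{r}{\mu_j\sqrt{\mu_j^2+r^2}}. \tag{3.5}
$$

The first equation has a unique solution because $n\ge2N$. In potential theory $K$ is called the Mhaskar–Rakhmanov–Saff number [13]. For equal nodes, $L_N=2\sqrt{N(N+J+1)}/\mu$. In general $0\le\sum_j\mu_j^{-1}-L_N\le(J+1)/\mu_{\min}$, where $\mu_{\min}=\min_j\mu_j$. These two facts give (1.1).

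For $0<r\le\infty$ introduce the equilibrium density

$$
\sigma_r(\kappa)=\sum_j\frac{\mu_j}{\mu_j^2+\kappa^2}\sqrt{\frac{r^2-\kappa^2}{r^2+\mu_j^2}}=\int_\kappa^r\frac{v\,d\ell(v)}{\sqrt{v^2-\kappa^2}},\qquad 0\le\kappa<r,
$$

with $\sigma_r=0$ for $\kappa\ge r$. The two expressions give, respectively,

$$
\ell(r)\,\frac{\sqrt{1-\kappa^2/r^2}}{1+\kappa^2/\mu_{\min}^2}\le\sigma_r(\kappa)\le\ell(r),\qquad\int_0^K\sigma_K\,d\kappa=\pi N. \tag{3.6}
$$

From (3.5) and (3.6),

$$
K\ge\frac{\pi N}{L_N},\qquad\sum_j\frac1{\mu_j^2}\le L_N\Big(\frac1{\mu_{\min}}+\frac1K\Big). \tag{3.7}
$$

For any bounded density $\sigma\ge0$ we define the potential

$$
U[\sigma](p)=\frac1\pi\int_0^\infty\log|1-p^2/\kappa^2|\,\sigma(\kappa)\,d\kappa,
$$

and we abbreviate $U_r=U[\sigma_r]$. The letter $k$ will denote real values of $p$. A constant density has $U(k)=0$, and Poisson's formula gives $U_\infty(k)=\frac12\log\omega(k^2)$. The density $(v^2-\kappa^2)^{-1/2}$ on $(0,v)$ has potential zero for $|k|\le v$ and $\operatorname{arcosh}(|k|/v)$ otherwise. Hence

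$$
U_r(k)=\int_0^{\min(r,|k|)}v\operatorname{arcosh}\frac{|k|}{v}\,d\ell(v)\;\le\;\tfrac12\log\omega(k^2),\quad\text{with equality for }|k|\le r. \tag{3.8}
$$

### 3.3 From densities to entire functions

We say that an entire function $F(t)$ has *type at most $a$* if $\log|F(t)|\le(a+o(1))\sqrt{|t|}$ as $|t|\to\infty$.

Given a density $0\le\sigma\le a$, let $\lambda_l$ be the first point at which $\int_0^\lambda\sigma$ reaches $\pi l$, with $\lambda_l=\infty$ if there is none. Put

$$
E[\sigma](t)=\prod_{l\ge1}(1-t/\lambda_l^2).
$$

Since $\lambda_l\ge\pi l/a$, this function has type at most $a$. If $\sigma$ tends locally uniformly to a constant $b>0$, with $a$ fixed, then $E[\sigma](p^2)\to\sin(bp)/bp$ locally uniformly. We show in Appendix A.1 that

$$
\Big|\log\big|E[\sigma]\big((k+i)^2\big)\big|-U[\sigma](k)\Big|\le C\log(2+|k|), \tag{3.9}
$$

where $C$ depends only on $a$. Finally, any such product $F$ with positive zeros, including $S_N$, satisfies factor by factor

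$$
|F(k^2)|\le\big|F\big((k+i)^2\big)\big|,\qquad|F(t)|\le|F(-|t|)|. \tag{3.10}
$$

## 4 The background dual to an input

### 4.1 Hard walls in a general background

In conformal coordinates, a bulk scalar or transverse vector obeys $\partial_z(w\,\partial_z\Phi)+(t-V)w\Phi=0$. Here $w(z)$ contains the warp factor and the dilaton, and $V(z)$ is a mass term. Write $\Phi=\Phi_0f$, where $\Phi_0$ is the UV-normalizable solution at $t=0$, which is positive in a stable background. With $A=w\Phi_0^2$, the equation becomes

$$
\partial_z(A\,\partial_zf)+tAf=0,\qquad\text{or}\qquad d(\partial_xf)=-tf\,dm,\quad dx=\frac{dz}A,\quad dm=A\,dz. \tag{4.1}
$$

The second form describes a string with mass distribution $m(x)$, and makes sense without smoothness. Point masses, for instance, represent brane kinetic terms or the sites of a deconstructed dimension.

By a *background* we therefore mean a nondecreasing function $m$ on $(-\infty,x_*)$, with $m(-\infty)=0$ and $\int_{-\infty}|x|\,dm<\infty$. The conformal distance from the boundary is

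$$
z(x)=\int_{-\infty}^x\sqrt{m'(y)}\,dy,\qquad z_*=\sup_{x<x_*}z(x)\le\infty. \tag{4.2}
$$

Let $u(x,t)$ be the solution that tends to $1$ as $x\to-\infty$. For $t<0$ define

$$
\Delta(x,t)=\int_x^{x_*}\frac{dy}{u(y,t)^2},\qquad\psi=u\,\Delta, \tag{4.3}
$$

and continue analytically to $t\notin[0,\infty)$. For $t<0$, the function $\Delta$ is continuous and strictly decreasing in $x$, and tends to zero at $x_*$. The solution $\psi$ is the bulk-to-boundary propagator, and the bulk propagator is $G(x,y;t)=u(x_<,t)\psi(x_>,t)$.

We use the following facts from the spectral theory of strings [17, 18].

(i) The function $u(x,t)$ equals $\prod_l(1-t/s_l)$. Its zeros $s_l$ are simple and positive, and are the eigenvalues for a Dirichlet condition at $x$.

(ii) A background has a spectral measure $\rho$. The map $f\mapsto\hat f(s)=\int f\,u(\cdot,s)\,dm$ is an isometry from $L^2(dm)$ to $L^2(\rho)$, and it sends $G(x,\cdot\,;t)$ to $u(x,s)/(s-t)$.

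(iii) Every measure of polynomial growth on $[0,\infty)$ is the spectral measure of a background, which is unique up to translations of $x$ ([18], Section 2).

(iv) For the measures of Section 3.1, the function $\big(\int_{-\infty}^xm\,dy\big)^{q+1}$ is integrable at $-\infty$ ([18], last lemma of Section 3). By monotonicity, $m(x)=O(|x|^{-1-\eta})$ with $\eta=1/(q+1)$.

Since $u\to1$ at the boundary, (ii) says that $\rho$ is the spectral measure of the boundary correlator. By (iii), every input (3.1) is then, up to contact terms, the holographic correlator of exactly one background. From now on we work in that background.

With a Dirichlet wall at $x$, the bulk-to-boundary propagator becomes $\psi(y,t)-\Delta(x,t)u(y,t)$. The source is unchanged, while the coefficient of the normalizable solution is lowered by $\Delta$. The hard-wall correlator is therefore

$$
\Pi_{\rm wall}(x,t)=\Pi(t)-\Delta(x,t). \tag{4.4}
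$$

This also covers Neumann walls for massless fields. The flux $w\,\partial_z\Phi$ obeys (4.1) with $A=1/w$, and its correlator is that of $\Phi$ divided by $t$. This is the factor of $t$ that selects the boundary condition in [4].

We need two further properties. First, Parseval's formula and the resolvent identity give $G(x,x;t)-G(x,x;t')=\int u^2[(s-t)^{-1}-(s-t')^{-1}]\,d\rho$. Letting $t'\to-\infty$, we find

$$
u(x,t)\psi(x,t)=c(x)+\int\frac{u(x,s)^2\,d\rho(s)}{s-t},\qquad c(x)\ge0. \tag{4.5}
$$

In particular $\|u(x,\cdot)\|^2\le u(x,t_0)^2\Delta(x,t_0)$. Second, the zeros obey the Weyl law

$$
l/\sqrt{s_l}\to z(x)/\pi, \tag{4.6}
$$

which we derive in Appendix A.2. (If $z(x)=0$ there may be only finitely many zeros.) By a standard result on products with regularly spaced zeros [19], it follows that

$$
\log|u(x,p^2)|\le z(x)\,|\mathrm{Im}\,p|+o(|p|) \tag{4.7}
$$

uniformly in $\arg p$, with asymptotic equality on every non-real ray. Thus $u(x,\cdot)$ has type $z(x)$.

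### 4.2 The wall as a minimum

The next statement is a version of de Branges's ordering argument [15]. It is proved in Appendix A.3.

**Ordering lemma.** *Let $B(t)=\prod_l(1-t/s_l)$ have simple positive zeros with $l/\sqrt{s_l}\to b/\pi$, and let $F$ have type at most $a<b$. Let $\nu$ be a locally finite complex measure, carried by $[0,\infty)$ and one further point, such that $F$ and $B$ are absolutely integrable. If $\int B(s)(s-s_l)^{-1}d\nu=0$ for every $l$, then $\int F\,d\nu=0$.*

Apply it with $B=u(x,\cdot)$ and $d\nu=u(x,s)(s-t)^{-1}d\rho-\psi(x,t)\,\delta_t$, where $t\notin[0,\infty)$. By Green's identity, $B(s)/(s-s_l)$ is a multiple of $\hat f(s)$, where $f$ is $u(\cdot,s_l)$ restricted to $y\le x$. By (ii),

$$
\int\frac{\hat f(s)\,u(x,s)}{s-t}\,d\rho=\int G(x,y;t)f(y)\,dm(y)=\psi(x,t)\hat f(t),
$$

so the hypothesis on $\nu$ holds. Integrability follows from (4.5) and the Cauchy–Schwarz inequality. We conclude that every $F$ of type less than $z(x)$, with $\|F\|<\infty$, satisfies

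$$
F(t)\,\psi(x,t)=\int\frac{F(s)\,u(x,s)}{s-t}\,d\rho(s). \tag{4.8}
$$

This identity yields two bounds for such $F$. At $t=t_0$, the Cauchy–Schwarz inequality gives

$$
\|F\|^2\ge\Delta(x,t_0)\,|F(t_0)|^2. \tag{4.9}
$$

Together with (4.5), this is the 5D counterpart of (3.4). For regular strings it belongs to Krein's prediction theory [20].

For the second bound take $t=p^2$ with $\mathrm{Im}\,p\ge1$. Then $|s-t|\ge1$, so the integral in (4.8) is at most $C|p|^2\|F\|$. Write $G(t)$ for the function (4.5). Since $\mathrm{Im}[p/(s-p^2)]=(s+|p|^2)\,\mathrm{Im}\,p/|s-p^2|^2$, we have

$$
|p\,G(p^2)|\ge\mathrm{Im}\,[p\,G(p^2)]\ge G(-|p|^2)\ge G(-1)/|p|^2 .
$$

Using $1/\psi=u/G$, we obtain

$$
|F(p^2)|\le C\,|p|^5\,|u(x,p^2)|\,\|F\|,\qquad\mathrm{Im}\,p\ge1, \tag{4.10}
$$

with $C$ independent of $F$.

## 5 Migdal's limit for a general input

By a *Migdal limit of length $L$* we mean any sequence of approximants with

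$$
N\to\infty,\qquad\mu_{\min}\to\infty,\qquad L_N\to L\in(0,\infty). \tag{5.1}
$$

By (3.6) and (3.7), $K\to\infty$, while $\omega\to1$ and $\sigma_K\to L$ locally uniformly. In this section we trap $D_N$ between the values of $\Delta$ on the two sides of $z=L$. Constants $C,c>0$ are independent of $N$, which is taken large.

### 5.1 The approximants reach the depth $L$

The function $E[\sigma_K]$ is a polynomial of degree at most $N$, and it tends to $\sin(L\sqrt t)/L\sqrt t$. By (3.8)–(3.10) it is bounded on $s\ge0$ by $(2+\sqrt s)^C\sqrt{\omega(s)}$. Remove its first $l_0$ factors and call the result $B_N$. For a sufficiently large fixed $l_0$,

$$
|B_N(s)|\le C(1+s)^{-q}\sqrt{\omega(s)},\qquad B_N(t)\to B(t)=\prod_{l>l_0}(1-t/s_l),\quad s_l=(\pi l/L)^2 .
$$

For each fixed $l>l_0$, the polynomial $B_N(s)/(s-\lambda_l^2)$ obeys a bound of the same form. By dominated convergence, its quotient by $\sqrt\omega$ tends to $B(s)/(s-s_l)$ in the norm (3.3).

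Using $B_N$ as a trial polynomial in (3.4), we see that $D_N$ is bounded. Choose a subsequence on which $D_N$ tends to its upper limit $D$ and $S_N/\sqrt\omega$ converges weakly to some $g$. Then $\|g\|^2\le D$. Passing to the limit in the first equation of (3.4), we find that

$$
d\nu=\frac{g\,d\rho}{s-t_0}-D\,\delta_{t_0}
$$

annihilates every $B(s)/(s-s_l)$. By the ordering lemma it also annihilates $u(x,\cdot)$ whenever $z(x)<L$. Hence

$$
D\,u(x,t_0)=\langle u(x,\cdot),g\rangle\le u(x,t_0)\sqrt{\Delta(x,t_0)\,D},
$$

and we have shown that

$$
\limsup D_N\le\Delta(x,t_0)\qquad\text{if }z(x)<L. \tag{5.2}
$$

### 5.2 The approximants go no further

For the opposite inequality we multiply $S_N$ by an entire function that imitates $1/\sqrt\omega$, and apply (4.9). For later use we assume at first only that $N\to\infty$ and $L_N\to L<z_*$. This already implies $K\to\infty$.

Fix $x$ and $\epsilon>0$ with $L+4\epsilon<z(x)$. Define $K'$ by $\ell(K')=L_N+\epsilon$, and put $K'=\infty$ if there is no finite solution. The density

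$$
\sigma=\ell(K')+\epsilon-\sigma_{K'}
$$

lies between $\epsilon$ and $L+3\epsilon$, and $U[\sigma]=-U_{K'}$ on the real axis. Our multiplier is

$$
E_N(p^2)=E[\sigma](p^2)\left(\frac{\sin(\epsilon p/d)}{\epsilon p/d}\right)^{d}.
$$

It has type at most $L+4\epsilon$, and $E_N(t)\ge1$ for $t\le0$. For a sufficiently large fixed integer $d$, eqs. (3.9) and (3.10) give

$$
|E_N(k^2)|\,e^{U_{K'}(k)}\le\frac{C}{(1+|k|)^{q+1}},\qquad\big|E_N\big((k+i)^2\big)\big|\,e^{U_{K'}(k)}\ge(2+|k|)^{-C}. \tag{5.3}
$$

Let $\beta_N\le C$ be the supremum over $k$ of $|E_N(k^2)|e^{U_{K'}(k)}$, and put $F=S_NE_N$. We claim that

$$
\|F\|\le(\beta_N+o(1))\sqrt{D_N}. \tag{5.4}
$$

For $s\le K'^2$, eq. (3.8) gives the pointwise bound $|F|\le\beta_N|S_N|/\sqrt\omega$. This proves the claim when $K'=\infty$.

When $K'$ is finite we must also control $s>K'^2$. Put

$$
W=\max_{|k|\le K}\big|S_N\big((k+i)^2\big)\big|\,e^{-U_K(k)} .
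$$

The function $\log|S_N((p+i)^2)|-U_K(p)$ is subharmonic off $[-K,K]$. It is bounded at infinity, where both terms grow like $2N\log|p|$. The maximum principle and (3.10) then give $|S_N(k^2)|\le We^{U_K(k)}$ for all real $k$. Moreover, $\ell(v)/v$ is decreasing, so for $|k|\ge K'$ eq. (3.8) gives

$$
U_{K'}(k)-U_K(k)\ge K\int_{L_N}^{L_N+\epsilon}\operatorname{arcosh}\frac{L_N+\epsilon}{\ell}\,d\ell\ge cK .
$$

Combining these bounds with (5.3), we get $|F(k^2)|\le CWe^{-cK}(1+|k|)^{-q-1}$ for $|k|\ge K'$. Thus $\|F\|$ is finite, and

$$
\|F\|\le\beta_N\sqrt{D_N}+Ce^{-cK}W. \tag{5.5}
$$

The unknown $W$ can in turn be bounded by $\|F\|$. Since $U_{K'}=U_K$ on $[-K,K]$, the second inequality in (5.3), followed by (4.10) and (4.7), gives

$$
W\le(2+K)^C\max_{|k|\le K}\big|F\big((k+i)^2\big)\big|\le e^{o(K)}\|F\| .
$$

The last term in (5.5) is therefore $o(1)\|F\|$, and (5.4) follows.

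One consequence is a bound on the growth of the denominators. From (3.10), (4.10) and (5.4),

$$
|S_N(t)|\le F(-|t|)\le C\,|t|^{5/2}\,u(x,-|t|)\sqrt{D_N},\qquad|t|\ge1,\quad z(x)>L. \tag{5.6}
$$

Now add the assumption $\mu_{\min}\to\infty$. Then $\sigma\to\epsilon$ and $U_{K'}\to0$ on bounded real intervals. Hence $E_N(k^2)$ tends to a product of factors of the form $\sin y/y$. Together with the decay in (5.3), this gives $\beta_N\to1$. Since $F(t_0)\ge1$, eqs. (4.9) and (5.4) imply

$$
\liminf D_N\ge\Delta(x,t_0)\qquad\text{if }z(x)>L. \tag{5.7}
$$

## 6 The general Migdal/5D correspondence

### 6.1 Convergence to the hard wall

Call a length $L\in(0,z_*)$ *regular* if the equation $z(x)=L$ has only one solution $x_L$. Since $z(x)$ is continuous and nondecreasing, at most countably many lengths are not regular. In a smooth background all are regular.

For regular $L$ we let $x\to x_L$ in (5.2) and (5.7), and obtain $D_N\to\Delta(x_L,t_0)$. As $t_0$ was arbitrary, $\Pi_N\to\Pi_{\rm wall}(x_L,\cdot)$ on the whole Euclidean axis.

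To reach time-like momenta we first identify the limit of the denominators. By (5.6) they form a normal family. Any limit point $S$ has type at most $L$ and $S(t_0)=1$, and Fatou's lemma gives $\|S\|^2\le\Delta(x_L,t_0)$. The function $\tilde S=u(x_L,\cdot)/u(x_L,t_0)$ has the same three properties. On the other hand, (4.9) with $x\downarrow x_L$ gives $\|(S+\tilde S)/2\|^2\ge\Delta(x_L,t_0)$. The parallelogram law forces $\|S-\tilde S\|=0$, and then $S=\tilde S$ identically by (4.10).

Next, (3.2) bounds the polynomials $R_NS_N$ by $C/|\mathrm{Im}\,t|$ on any fixed circle $|t|=r$. On that circle $|t^2-r^2|=2r|\mathrm{Im}\,t|$, so the maximum principle for $(t^2-r^2)R_NS_N$ shows that they are locally bounded. They converge on the negative axis, and hence everywhere by Vitali's theorem. Thus $\Pi_N=R_NS_N/S_N^2$ converges away from the zeros of $u(x_L,\cdot)$. By Hurwitz's theorem each of these zeros attracts exactly one pole of $\Pi_N$, and the residues converge by contour integration.

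Two other cases remain. If $L>z_*$, then (5.2) holds for every $x$, so $D_N\to0$. Suppose instead that $L_N\to\infty$, with the nodes merely bounded away from zero. Multiply all $\mu_j$ by $L_N/L'$, for a fixed $L'$. This produces a Migdal limit of length $L'$. It also lowers $\omega$ on $s\ge0$, and so raises $D_N$ by (3.4). Since $L'$ is arbitrary, (5.2) again gives $D_N\to0$.

We have proved the following.

**Theorem 1.** *Let $\Pi$ be any input of the form (3.1), and take any Migdal limit (5.1) with $J\ge q-1$. If $L<z_*$ is regular, then*

$$
\frac{S_N(t)}{S_N(0)}\to u(x_L,t),\qquad\Pi_N(t)\to\Pi_{\rm wall}(x_L,t),\qquad z(x_L)=L. \tag{6.1}
$$

*The first limit is locally uniform in the complex plane, and the second is locally uniform away from the poles. The masses and residues converge to those of the hard-wall model. If $L>z_*$, or if $L_N\to\infty$, then $\Pi_N(t)\to\Pi(t)$ for all $t<0$.*

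Regularity cannot be dropped. If $z(x)=L\in(0,z_*)$ on an interval, our bounds place every limit point between the correlators for walls at its two ends. Both extremes occur, as one sees by letting $L_N$ approach $L$ slowly enough through regular values from either side.

The theorem gives a way to compute the geometry from the approximants. Since $u(x,0)=1$, eqs. (4.3) and (4.4) give $\Pi_{\rm wall}(x,0)=x+\text{const}$. For a smooth background, therefore,

$$
\frac1{A(L)}=\frac{d}{dL}\,\lim_{L_N\to L}\Pi_N(0). \tag{6.2}
$$

For a conserved current, with the factor $t$ removed from the input, the left-hand side is the coefficient $w(L)$ of the 5D gauge kinetic term.

The theorem also applies to Borel sum rules [21]. The poles $s_i$ and residues $-r_i$ of $\Pi_N$ solve the Gauss quadrature equations

$$
\sum_{i=1}^N\frac{r_i\,s_i^{\,j}}{\omega(s_i)}=\int\frac{s^j\,d\rho}{\omega(s)},\qquad0\le j<2N,
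$$

and depend continuously on these moments. For equal nodes with $\mu^2=nM^2$ and $n\to\infty$ at fixed $N$, we have $1/\omega\to e^{-s/M^2}$ and $L_N\to2\sqrt N/M$. A diagonal argument now applies. If $2\sqrt N/M$ tends to a regular length $L$, the $N$ resonances that saturate the first $2N$ sum rules at Borel mass $M$ converge to those of the wall at $L$.

### 6.2 Inputs with a perturbative continuum

Suppose that above some threshold $s_0>0$,

$$
d\rho=\varrho(s)\,ds,\qquad\varrho>0,\qquad C^{-1}\le\frac{\varrho(\lambda s)}{\varrho(s)}\le C\quad\text{for }1\le\lambda\le2. \tag{6.3}
$$

Below $s_0$ the measure is arbitrary. This includes all densities comparable to $s^\alpha(\log s)^\gamma$, which is the form that asymptotic freedom predicts. We show that $z_*=\infty$ and that every length is regular.

Let $F$ have type at most $a$. By (6.3), $\varrho$ is bounded below by a power of $s$. So for a large fixed integer $d$, the entire function $p\,F(s_0+p^2)(\sin p/p)^d$ has $L^2(\mathbb R)$ norm at most $C\|F\|$. The Paley–Wiener theorem bounds its value at $p=i\sqrt{s_0-t_0}$, and gives $|F(t_0)|\le C_a\|F\|$. If $z_*$ were finite, we could take $F=u(x,\cdot)$ and $a=z_*$. Then $\Delta(x,t_0)\ge C_a^{-2}$ for all $x$, contradicting $\Delta\to0$ at $x_*$.

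Suppose next that $z(x_1)=z(x_2)>0$ with $x_1<x_2$. For $\lambda>1$, the function $F_\lambda(t)=u(x_2,t/\lambda)$ has type less than $z(x_1)$, so (4.9) applies at $x_1$. As $\lambda\downarrow1$ we have $\|F_\lambda\|\to\|F_1\|$, because (6.3) makes the tails of the integrals uniformly small. It follows that $\Delta(x_1,t_0)\le\Delta(x_2,t_0)$, which is false.

Thus, *for every input satisfying (6.3), the limit (6.1) holds for every $L>0$.* By (4.6), the masses behave as $\pi l/L$ at large $l$, whatever the running of the coupling.

### 6.3 No soft walls

One might still hope to soften the wall by keeping some nodes at finite momenta, or by scaling the degrees differently. Take any sequence of approximants with $N\to\infty$, $J\ge q-1$ and all $\mu_j\ge\mu_0>0$. Assume that $z_*=\infty$, and that $\Pi_N$ converges on $(-\mu_0^2,0)$ to a finite function $\Pi_\infty$ different from $\Pi$.

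On this interval $0<\omega\le1$, and we saw that $L_N\to\infty$ implies $D_N\to0$. So $L_N$ must be bounded, and along a subsequence it tends to some $L\ge0$. By (3.7), $\sum_j\mu_j^{-2}$ is bounded. Hence $\omega$ is locally bounded, and $\omega(t_0)$ stays away from zero for $t_0\in(-\mu_0^2,0)$. It follows that $D_N$ is bounded.

The estimate (5.6) did not require $\mu_{\min}\to\infty$. Along a further subsequence, $S_N$ therefore tends to a nonzero entire function $S$ of type at most $L$, with positive zeros. As in Section 6.1, $R_NS_N$ converges to an entire function, so $\Pi_\infty$ is meromorphic with poles among the zeros of $S$. Jensen's formula on the circle $|t|=e^2\Lambda^2$ bounds the number of these zeros below $\Lambda^2$ by $(eL/2+o(1))\Lambda$. This gives our second result.

**Theorem 2.** *Let $z_*=\infty$, as is the case under (6.3). Take Padé approximants with $N\to\infty$, $J\ge q-1$ and nodes in $(-\infty,-\mu_0^2]$. Any finite pointwise limit on $(-\mu_0^2,0)$ either equals the input, or extends to a meromorphic function with $O(\Lambda)$ poles of mass below $\Lambda$.*

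A Regge tower has of order $\Lambda^2$ such poles. More generally, consider any background of infinite conformal length with a discrete spectrum. Inserting a wall can only raise its eigenvalues, so by (4.6) their number below $\Lambda^2$ grows faster than any multiple of $\Lambda$. Such a spectrum can be put in, as in Section 2, but the approximants cannot generate it from the continuum.

## 7 Conclusions

The agreement between Migdal's procedure and holography does not depend on conformal symmetry. For any positive input the procedure acts locally in the fifth dimension: it preserves the dual background for $z<L$ and removes the rest. The input determines the geometry, while the degrees and nodes determine $L$. Near the diagonal of the Padé table, each matching condition at Euclidean momentum $\mu_j$ adds $1/\mu_j$ to the length of the extra dimension. The AdS correspondence of [3, 4] is the case of a pure power. The softer cutoff suggested in [4] does not arise.

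Our results have some limitations. Positivity is essential, so inputs with a Landau pole or with bare higher powers of $1/p^2$ are not covered. The dual background is defined through the two-point function alone, and we do not claim that it is always smooth or that it solves any gravitational equations. We have not estimated the rate of convergence. Operator mixing and higher-point functions remain open.

## Appendix A: Auxiliary results

### A.1 The product estimate (3.9)

This discretization is standard in the construction of multipliers [14]. Let $X(v)\ge v/a$ be the first point at which $\int_0^X\sigma$ reaches $v$, with $X=\infty$ if there is none. Put $p=k+i$ and $h(v)=\log|1-p^2/X(v)^2|$. Then

$$
\log|E[\sigma](p^2)|=\sum_{l\ge1}h(\pi l),\qquad U[\sigma](p)=\frac1\pi\int_0^\infty h\,dv .
$$

One of the factors $|1\pm p/X|$ is at least $1$. The other is at least $1/|p|$, the distance from $1$ to the line $\mathbb Rp$. Hence

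$$
-\log|p|\le h(v)\le\log(1+a^2|p|^2/v^2).
$$

Since $|1-p^2y|^2$ is convex in $y$, the function $h$ consists of at most two monotone pieces. The sum and the integral differ by at most the variation of $h$ on $[\pi,\infty)$ plus $\frac1\pi\int_0^\pi|h|$, and both are $O(\log(2+|k|))$. Finally,

$$
U[\sigma](k+i)-U[\sigma](k)=\frac1{2\pi}\int_{-\infty}^\infty\log\Big(1+\frac1{(\kappa-k)^2}\Big)\sigma(|\kappa|)\,d\kappa
$$

lies between $0$ and $a$. This proves (3.9).

### A.2 The Weyl law (4.6)

For a finite segment $[y,x]$ with Dirichlet ends, Krein's formula [17] states that the number of eigenvalues below $Q^2$ is $\frac Q\pi\int_y^x\sqrt{m'}+o(Q)$. Adding a Dirichlet condition at $y$ changes the count for $(-\infty,x]$ by at most one. It remains to show that the region $(-\infty,y]$ contributes little when $y$ is large and negative.

The function $v=\partial_x\log u(x,-Q^2)$ is nonnegative and obeys $dv=Q^2dm-v^2dx$. Hence $\int_{-\infty}^yv^2dx\le Q^2m(y)$. Applying the Cauchy–Schwarz inequality on the intervals $[2^{i+1}y,2^iy]$ and using (iv), we find

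$$
\log u(y,-Q^2)\le Q\sum_{i\ge0}\sqrt{2^i|y|\,m(2^iy)}\le CQ\,|y|^{-\eta/2}.
$$

The same estimate gives $z(y)\le C|y|^{-\eta/2}$, so that (4.2) is finite. By (i), each zero of $u(y,\cdot)$ below $Q^2$ contributes at least $\log2$ to the left-hand side. Their number is therefore at most $CQ|y|^{-\eta/2}$. Letting $Q\to\infty$ and then $y\to-\infty$ gives (4.6).

### A.3 The ordering lemma

Define

$$
H(t)=\int\frac{F(s)B(t)-F(t)B(s)}{s-t}\,d\nu(s).
$$

The integrand is entire in $t$. It is bounded by $|F(s)|+|B(s)|$ times the maximum of $|F|+|B|$ on the disc of radius $|t|+2$. This is clear for $|s-t|\ge1$, and follows from the maximum principle otherwise. So $H$ is entire of order at most $1/2$. By hypothesis it vanishes at every $s_l$. Therefore

$$
\frac{H(t)}{B(t)}=\int\frac{F\,d\nu}{s-t}-\frac{F(t)}{B(t)}\int\frac{B\,d\nu}{s-t} \tag{A.1}
$$

is also entire of order at most $1/2$.

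Choose $0<\theta<\pi/2$ with $b\sin\theta>a$. On the two rays $t=re^{\pm2i\theta}$ we have $\log|B|\sim b\sqrt r\sin\theta$, as in (4.7). There $F/B$ decays exponentially in $\sqrt r$, and (A.1) tends to zero. The rays divide the plane into two sectors of opening less than $2\pi$. By the Phragmén–Lindelöf principle, $H/B$ is bounded in both, so it vanishes identically. Multiplying (A.1) by $t$ and letting $t\to\infty$ along one ray, we obtain $\int F\,d\nu=0$.
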